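\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\mathbf 1}

\title{Differential privacy from resilience without a safety test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Kong, and Oh proved that a resilient dataset admits accurate
$(\eps,\delta)$-differentially private estimation in the geometry of the unknown
covariance. They deduced near-optimal sample complexities for mean estimation,
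linear regression, covariance estimation, and principal component analysis. We
give a short, self-contained proof of these guarantees. Every model that nearly
fits the data contributes the uniform density on its confidence region, weighted
by how well it fits. The estimator draws one sample from the upper envelope of
these weighted densities, together with a failure symbol of fixed weight. Privacy
follows from one pointwise inequality that holds on all datasets, and every output
other than the failure symbol is accurate. The argument uses no private test, no
composition, no local sensitivity, and no robust estimator. It also gives smaller
constants under fewer hypotheses.
\end{abstract}

\section{Introduction}

A statistical estimate should be accurate on the scale of the data in every
direction. For a mean, this is expressed by the Mahalanobis error
$\|\Sigma^{-1/2}(\hat\mu-\mu)\|$. Achieving it under differential privacy (DP) is
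delicate, because the covariance $\Sigma$ is unknown and is more expensive to learn
privately than the mean. Liu, Kong, and Oh \cite{LKO} overcame this difficulty for
several estimation problems with a framework called High-dimensional
Propose-Test-Release (HPTR). Their analysis bounds the local sensitivity of a score
made of trimmed statistics, and then shows that resilient data pass a private
safety test. Later reductions from robustness to privacy \cite{HKMN,AUZ} replace
the score by one of global sensitivity one. For unbounded parameters they still
need a test, followed by a truncated exponential mechanism that is private only on
datasets that pass.

We prove the estimation guarantees of \cite{LKO} with a single sampling step. It
has three ingredients.

\medskip\noindent{\bf Resilience and plausible models.}
A dataset is resilient with respect to a model, such as a pair $(\mu,\Sigma)$, if
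all its large subsets have roughly the moments that the model predicts \cite{SCV}.
Call a model plausible if this becomes true after a few points are set aside. Two
plausible models predict the moments of a common subset, so they are close to each
other. This holds for every dataset, including the worst-case ones that matter for
privacy.

\medskip\noindent{\bf A failure symbol of fixed weight.}
An exponential mechanism \cite{MT} restricted to plausible answers has a support
that moves with the data. Esfandiari, Mirrokni, and Narayanan \cite{EMN} hide this
movement by adding a failure outcome $\perp$, whose weight is about $1/\delta$
times the volume of a ball of known radius. In our setting no such reference volume
is available, since $\det\Sigma$ can be any positive number.

\medskip\noindent{\bf An envelope of probability densities.}
We therefore give the confidence region of each model total mass one, and take the
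pointwise supremum over models. Plausible regions are comparable, so the supremum
of their densities has mass $e^{O(d)}$, whatever their location, shape, and size.
The weight of $\perp$ can then be fixed in advance. Because we take a supremum over
$\Sigma$ and never sample it, its $d^2$ degrees of freedom cost nothing.

\medskip\noindent{\bf Contributions.}
The contribution is the proof. The privacy and utility analysis takes about half a
page (Section~\ref{sec:algo}), and each estimation problem adds one elementary
lemma. Together they prove Theorem~\ref{thm:main} from the definition of DP. The
results for i.i.d.\ data need one further lemma, which we derive from classical
concentration inequalities. No result of \cite{LKO} and no privacy theorem is used.

\medskip\noindent{\bf Notations.}
A dataset $S$ is a list of $n$ points, and $S\sim S'$ means that $S$ and $S'$
differ in at most one entry. For a nonempty $T\subseteq[n]$, $\E_T$ is the average
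over the points indexed by $T$. Given $\alpha\in(0,1)$, we call $T$ \emph{large} if
$|T|\ge(1-\alpha)n$. We write $\sigma_v^2=v^\top\Sigma v$ and
$\sigma_v'^2=v^\top\Sigma'v$. The norm $\|\cdot\|$ is Euclidean for vectors and
spectral for matrices. The letter $C$ denotes a sufficiently large absolute
constant.

\subsection{Main results and related work}

The main theorem assumes no distribution. It concerns $(\alpha,\rho)$-resilient
datasets, which are defined for each problem in
Sections~\ref{sec:mean}--\ref{sec:pca}.

\begin{thm}[DP estimation under resilience]\label{thm:main}
Let $\eps>0$ and $\delta,\zeta,\alpha\in(0,1)$. Fix a row of the table below and
$\rho$ in its range, and suppose that
\begin{equation}\label{eq:n}
  \alpha n\;\ge\;6+\frac{12}{\eps}\log\frac{V}{\delta\zeta}\;.
\end{equation}
There is an $(\eps,\delta)$-DP estimator, depending only on
$n,d,\eps,\delta,\alpha,\rho$, with the following property. If $S$ is obtained from
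an $(\alpha,\rho)$-resilient dataset by replacing at most $\alpha n/3$ points, then
the stated guarantee holds with probability at least $1-\zeta$.
\begin{center}\upshape
\begin{tabular}{llll}
\toprule
Problem & Range of $\rho$ & Guarantee & $V$\\
\midrule
Mean & $(0,1/4]$ & $\|\Sigma^{-1/2}(\hat\mu-\mu)\|\le5\rho$ & $5^d$\\
Regression & $(0,1/8]$ & $\|\Sigma^{1/2}(\hat\beta-\beta)\|/\gamma\le14\rho$ & $14^d$\\
Covariance & $(0,1/4]$ & $\|\Psi^{-1/2}(\hat\Sigma-\Sigma)\|_F\le5\rho$ & $5^{d(d+1)/2}$\\
PCA & $(0,1)$ & $1-\hat u^\top\Sigma\hat u/\|\Sigma\|\le5\rho$ & $(9/\rho)^{d/2}$\\
\bottomrule
\end{tabular}
\end{center}
\end{thm}

Theorem~\ref{thm:main} gives the guarantees of Theorems 9--14 of \cite{LKO} and of
their covariance corollaries. There the errors are $32\rho$ (and $20\rho$ for PCA),
the corruption is at most $2\alpha n/11$ (and $2\alpha n/7$ for PCA), and there are
side conditions, such as $\rho^2\le c\alpha$ for the mean, that we do not need. The
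additive $6$ in \eqref{eq:n} matters only for very large $\eps$. The proofs in
\cite{LKO} also need $\alpha n$ to exceed a constant; see the term $\eps/2$ in
assumption~(c) of their Theorem 15. We obtain the guarantees with a different
estimator, and make no claim about the HPTR procedure itself or about lower bounds.
Like HPTR, our estimator is not computationally efficient.

For i.i.d.\ data, a distribution with mean $\mu$ and covariance $\Sigma$ is
\emph{$(\kappa,k)$-hypercontractive}, for a real $k\ge2$, if
$\E|\ip v{x-\mu}|^k\le\kappa^k\sigma_v^k$ for all $v$. Note that $\kappa\ge1$
unless $\Sigma=0$. As in \cite{LKO}, \emph{sub-Gaussian} means that
$\E e^{\ip v{x-\mu}}\le e^{c\sigma_v^2}$ for all $v$ and a constant $c$. Such a
distribution is $(O(\sqrt k),k)$-hypercontractive for every $k\ge2$
\cite[Proposition 2.5.2]{Ver}.

\begin{thm}[DP estimation from samples]\label{thm:iid}
Let $\xi\in(0,1/2]$, and put $\ell=\log(1/\xi)$, $D=d+\log(1/\zeta)$, and
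$D'=d+\log(1/(\delta\zeta))$. In each setting below, an $(\eps,\delta)$-DP
estimator has error at most $\xi$ with probability at least $1-\zeta$, given a
number of i.i.d.\ samples of the stated order. Errors are measured as in
Theorem~\ref{thm:main}, and constants may depend on $c,\kappa,k$.
\begin{center}\upshape
\begin{tabular}{rll}
\toprule
1.& Mean, sub-Gaussian & $D/\xi^2+D'\sqrt\ell/(\eps\xi)$\\
2.& Mean, hypercontractive, $k\ge3$ & $D/\xi^2+D'/(\eps\xi^{k/(k-1)})$\\
3.& Regression, sub-Gaussian, independent noise & $D/\xi^2+D'\ell/(\eps\xi)$\\
4.& Regression, hypercontractive, $k\ge3$, independent noise & $D/\xi^2+D'/(\eps\xi^{k/(k-1)})$\\
5.& Covariance, Gaussian (with $d^2$ in place of $d$) & $D/\xi^2+D'\ell/(\eps\xi)$\\
6.& PCA, sub-Gaussian & $D\ell/\xi^2+D'\ell^2/(\eps\xi)$\\
7.& PCA, hypercontractive, $k\ge3$ & $D/\xi^{(2k-2)/(k-2)}+D'\ell/(\eps\xi^{k/(k-2)})$\\
\bottomrule
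\end{tabular}
\end{center}
\end{thm}

When $\log(1/\delta)=O(d)$, the seven rows give Theorems 1--7 of \cite{LKO}, in
that order. In the heavy-tailed rows we have no $\log d$ factor, and the dependence
on $1/\zeta$ is logarithmic.

Covariance-aware private mean estimation with $\tilde O(d)$ samples is due to Brown
et al.\ \cite{BGSUZ}, and polynomial-time algorithms followed in \cite{BHS,KDH}.
The simplest earlier route to results like Theorem~\ref{thm:main} that we know is
the reduction of Hopkins, Kamath, Majid, and Narayanan \cite[Lemma 2.2]{HKMN} and of
Asi, Ullman, and Zakynthinou \cite[Section 5]{AUZ}. Anderson, Bakshi, Majid, and
Tiegel \cite{ABMT} extended it to the geometry of an unknown Gaussian covariance.
For Gaussians, \cite{BGSUZ,HKMN,ABMT} also separate $\log(1/\delta)$ from $1/\xi$
in the sample size, which neither \cite{LKO} nor we do. We compare the proofs in
Section~\ref{sec:sketch} and give the sources of our ingredients in
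Section~\ref{sec:prelim}.

\subsection{Algorithm}\label{sec:algo}

Let the output space $\Theta$ be a Euclidean space or a sphere, with its usual
volume. A problem is described by a set of \emph{models} $m$, each of which comes
with two things:
\begin{itemize}
\item a nonempty bounded open set $B_m\subseteq\Theta$ of answers that are good for
$m$, with uniform density $f_m=\ind_{B_m}/\vol(B_m)$;
\item for each direction $v$, a few inequalities on empirical moments. A set
$T\subseteq[n]$ \emph{fits} $(m,v)$ if the points indexed by $T$ satisfy them.
\end{itemize}
A dataset is \emph{resilient} with respect to $m$ if every large $T$ fits $(m,v)$
for every $v$. For an arbitrary dataset $S$, let $r_S(m)$ be the least integer $r$
such that
\begin{quote}
for every $v$ there is a set $R\subseteq[n]$ with $|R|\le r$ such that all large
sets disjoint from $R$ fit $(m,v)$.
\end{quote}
The choice $R=[n]$ shows that $r_S(m)\le n$. Define the score
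$q_S(m)=\max\{\alpha n/2-r_S(m),\,0\}$, and call $m$ \emph{plausible} for $S$ if
$q_S(m)>0$. Three facts are immediate.
\begin{itemize}
\item[(F1)] If $S\sim S'$, then $|q_S(m)-q_{S'}(m)|\le1$. (Add the changed index to
$R$.)
\item[(F2)] If $m$ and $m'$ are both plausible for $S$, then for every $v$ some $T$
fits both $(m,v)$ and $(m',v)$. (Take $T=[n]\setminus(R\cup R')$, which is large.)
\item[(F3)] If replacing $r$ points makes $S$ resilient with respect to $m$, then
$r_S(m)\le r$. (Let $R$ index those points.)
\end{itemize}
Let $U_S$ be the union of the sets $B_m$ over all $m$ plausible for $S$. Our only
requirement on the problem is that, for some $V\ge1$,
\begin{equation}\label{eq:vol}
  \vol(U_S)\;\le\;V\cdot\vol(B_m)\qquad
  \text{for every $S$ and every $m$ plausible for $S$.}
\end{equation}

\medskip\noindent{\bf The envelope mechanism.}
Put $a=e^{\eps/2}$. Let $W_S$ be the measure on $\Theta\cup\{\perp\}$ that has
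density
\[
  w_S(\theta)\;=\;\sup_m\,\big(a^{q_S(m)}-1\big)\,f_m(\theta)
\]
on $\Theta$ and mass $\lambda=aV/\delta$ at $\perp$. Output one sample from
$W_S/Z_S$, where $Z_S=\lambda+W_S(\Theta)$.\footnote{A supremum of nonnegative
multiples of indicators of open sets is lower semicontinuous, so it is Borel. In our
applications $(S,\theta)\mapsto w_S(\theta)$ is moreover semialgebraic, by the
Tarski--Seidenberg theorem, so probabilities over random $S$ are well defined.}

\begin{thm}[Privacy]\label{thm:privacy}
Under \eqref{eq:vol}, the envelope mechanism is well defined and
$(\eps,\delta)$-DP.
\end{thm}

\begin{proof}
Let $g_S$ be the supremum of $f_m$ over all $m$ plausible for $S$, with $g_S=0$ if
there are none. By \eqref{eq:vol}, each of these $f_m$ is at most $V/\vol(U_S)$ on
$U_S$ and vanishes elsewhere. Hence $\int g_S\le V$. Since $w_S\le a^ng_S$, the
normalizer $Z_S$ is finite.

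Let $S\sim S'$. By (F1), $a^{q_S(m)}-1\le a\,(a^{q_{S'}(m)}-1)+(a-1)$. Multiply by
$f_m$ and take the supremum over the models plausible for $S$, which are the only
ones that contribute to $w_S$. This gives
\begin{equation}\label{eq:key}
  w_S\;\le\;a\,w_{S'}+(a-1)\,g_S\;.
\end{equation}
Both measures give $\perp$ the same mass, so for every event $F$,
\[
  W_S(F)\;\le\;a\,W_{S'}(F)+(a-1)V\;.
\]
Exchange $S$ and $S'$, take $F=\Theta$, and use $V\le\lambda$ to get
$Z_{S'}\le\lambda+aW_S(\Theta)+(a-1)\lambda=aZ_S$. Therefore
\[
  \frac{W_S(F)}{Z_S}\;\le\;a^2\,\frac{W_{S'}(F)}{Z_{S'}}+\frac{(a-1)V}{\lambda}
  \;\le\;e^\eps\,\frac{W_{S'}(F)}{Z_{S'}}+\delta\;.\qedhere
\]
\end{proof}

\subsubsection{Utility analysis}

\begin{thm}[Utility]\label{thm:utility}
Assume \eqref{eq:n} and \eqref{eq:vol}. If $r_S(m)\le\alpha n/3$, then $m$ is
plausible for $S$, and the output lies in $U_S$ with probability at least
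$1-\zeta$.
\end{thm}

\begin{proof}
We have $q:=q_S(m)\ge\alpha n/6\ge1+(2/\eps)\log(V/(\delta\zeta))$. Since
$w_S\ge(a^q-1)f_m$ and $\lambda\ge1$, we get $Z_S\ge a^q$. So $\perp$ has
probability at most $\lambda a^{-q}=(V/\delta)\,a^{-(q-1)}\le\zeta$. Finally, $w_S$
vanishes outside $U_S$.
\end{proof}

We treat each problem in the three steps used by \cite{LKO}. Step 1 specifies the
models. Step 2 uses (F2) to show that, for any plausible $m$, all of $U_S$ is
accurate for $m$, and it verifies \eqref{eq:vol}. By (F3) and
Theorems~\ref{thm:privacy} and~\ref{thm:utility}, this proves the corresponding row
of Theorem~\ref{thm:main}. Step 3 checks that $r_S(m)\le\alpha n/3$ for the true
model when the data are i.i.d., which proves Theorem~\ref{thm:iid}.

\subsection{Technical contributions and comparison of proofs}\label{sec:sketch}

The proof in \cite{LKO} shows that trimmed statistics are accurate, bounds their
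local sensitivity throughout a Hamming ball, and deduces a safety margin for the
restricted exponential mechanism of \cite{BGSUZ}. The reductions of
\cite{HKMN,AUZ} avoid local sensitivity, but they keep four steps. They privately
test the dataset. For datasets that pass, they bound the mass near the edge of the
truncated support relative to the normalizer. They compose the two stages. Finally,
they bound the tail of the sampled score.

None of these steps appears above. The first three are replaced by \eqref{eq:key},
whose error term has mass at most $(a-1)V$ on \emph{every} dataset. That mass is
small next to $\lambda$, so we never need the data to make the normalizer large in
order to be private. The last step disappears because the whole support is
accurate. What makes this possible with an unknown covariance is the normalization
of each $f_m$ inside the supremum. To our knowledge, that step is new.

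\section{Preliminary on differential privacy and earlier mechanisms}
\label{sec:prelim}

\begin{definition}[\cite{DMNS}]
A randomized algorithm $M$ is $(\eps,\delta)$-DP if
$\prob(M(S)\in F)\le e^\eps\,\prob(M(S')\in F)+\delta$ for all $S\sim S'$ and all
events $F$.
\end{definition}

Exponential weights come from \cite{MT}, and the link between privacy and robust
statistics, together with Propose-Test-Release, comes from \cite{DL}. Scoring a
candidate by the number of points that must be changed is the inverse sensitivity
idea \cite{AD}, which \cite{HKMN,AUZ} apply to robust estimators. The intersection
argument (F2) is the standard reason that resilience implies robustness
\cite{SCV,ZJS}.

The closest mechanism to ours is that of \cite[Section 3.1]{EMN}, from which we
take the weighted failure outcome. Similar ideas for discrete candidates appear in
the choosing mechanism \cite{BNS} and in sparse selection \cite{GKM}. Suprema
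discounted by Hamming distance go back to smooth sensitivity \cite{NRS}. Envelopes
of output densities have been used for pure DP, in the extension theorem of
\cite{BCSZ} and in the query release mechanism of Fitzsimons \cite{Fit}. The
clipping argument in Step 3 follows the analysis of trimmed means in \cite{LM,OR}.

\section{Mean estimation}\label{sec:mean}

\subsection{Step 1: Designing the models}

Let $\Theta=\R^d$ and $0<\rho\le1/4$. A model is a pair $m=(\mu,\Sigma)$ with
$\Sigma\succ0$, and $B_m=\{\theta:\|\Sigma^{-1/2}(\theta-\mu)\|<\rho\}$.

\begin{definition}[Resilience for mean estimation]\label{def:mean}
For $v\in\R^d$, a set $T$ fits $(m,v)$ if
\[
  |\E_T\ip v{x-\mu}|\le\rho\,\sigma_v
  \qquad\text{and}\qquad
  |\E_T\ip v{x-\mu}^2-\sigma_v^2|\le\sigma_v^2/2\;.
\]
A dataset is $(\alpha,\rho)$-resilient with respect to $m$ if every large $T$ fits
$(m,v)$ for every $v$.
\end{definition}

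A dataset that is $(\alpha,\rho_1,\rho_2)$-resilient in the sense of \cite{LKO},
with $\rho_2\le1/2$, satisfies this definition with $\rho=\rho_1$.

\subsection{Step 2: Utility analysis under resilience}

\begin{lemma}\label{lem:mean}
If $m=(\mu,\Sigma)$ is plausible for $S$, then
$\|\Sigma^{-1/2}(\theta-\mu)\|\le5\rho$ for all $\theta\in U_S$.
\end{lemma}

\begin{proof}
Let $\theta\in B_{m'}$ with $m'=(\mu',\Sigma')$ plausible. Fix $v$, and take $T$
from (F2). The variance of $\ip vx$ over $T$ is at most $\frac32\sigma_v^2$ and at
least $(\frac12-\rho^2)\sigma_v'^2\ge\frac7{16}\sigma_v'^2$. Hence
$\sigma_v'\le2\sigma_v$, and
\[
  |\ip v{\theta-\mu}|\le|\ip v{\theta-\mu'}|+|\E_T\ip v{x-\mu'}|+|\E_T\ip v{x-\mu}|
  \le2\rho\sigma_v'+\rho\sigma_v\le5\rho\sigma_v\;.
\]
Now take $v=\Sigma^{-1}(\theta-\mu)$.
\end{proof}

So $U_S$ lies in the closure of $B_m$ dilated by $5$ about its center, and
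\eqref{eq:vol} holds with $V=5^d$. This proves the first row of
Theorem~\ref{thm:main}.

\subsection{Step 3: Guarantees for i.i.d.\ samples}

The following lemma serves all the distributions in this paper. It is proved in
Appendix~\ref{sec:app}.

\begin{lemma}[Clipping]\label{lem:clip}
Let $X_1,\dots,X_n$ be i.i.d.\ copies of $X\in\R^p$. Suppose that
$\E XX^\top\preceq I$ and that $\E|\ip uX|^k\le\kappa^k$ for all unit $u$, where
$k\ge2$. Let
\[
  L\ge20\kappa\alpha^{-1/k}\qquad\text{and}\qquad
  n\ge C\big(p+\log(1/\zeta)\big)\Big(\frac1{(\alpha L)^2}+\frac1\alpha\Big)\;.
\]
With probability at least $1-\zeta$, the following holds for all unit $u$, where
$z=\ip uX$. The set $R_u=\{i:|\ip u{X_i}|>L\}$ has at most $\alpha n/50$ elements,
and every large $T$ disjoint from $R_u$ satisfies
\[
  |\E_Tz-\E z|\le3\alpha L\qquad\text{and}\qquad|\E_Tz^2-\E z^2|\le2\alpha L^2\;.
\]
\end{lemma}

In the corollaries below, an adversary may inspect the sample and replace up to
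$\alpha n/4$ points. We assume that $\kappa\ge1$ and
\begin{equation}\label{eq:iid}
  L=20\kappa\alpha^{-1/k},\qquad \alpha L^2\le\frac14,\qquad
  n\ge C\Big(\frac{d+\log(1/\zeta)}{(\alpha L)^2}
  +\frac{\log(V/(\delta\zeta))}{\alpha\eps}\Big)\;.
\end{equation}
Then $1/\alpha\le1/(\alpha L)^2$. So both \eqref{eq:n} and the sample size
condition of Lemma~\ref{lem:clip}, for $p\le d$, hold with $\zeta/4$ in place of
$\zeta$. Also $3\alpha L\le3/80$, since $L\ge20$.

\begin{coro}\label{cor:mean}
For a $(\kappa,k)$-hypercontractive distribution with $\Sigma\succ0$, under
\eqref{eq:iid} with $V=5^d$, the mechanism with $\rho=3\alpha L$ achieves
$\|\Sigma^{-1/2}(\hat\mu-\mu)\|\le15\alpha L$ with probability at least $1-\zeta$.
\end{coro}

\begin{proof}
Apply Lemma~\ref{lem:clip} to $X=\Sigma^{-1/2}(x-\mu)$. For $v\ne0$, let $R$
consist of the corrupted indices and of $R_u$, where $u=\Sigma^{1/2}v/\sigma_v$.
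Since $2\alpha L^2\le1/2$, every large set disjoint from $R$ fits the true model
$m$ in direction $v$. So $r_S(m)\le(\frac14+\frac1{50})\alpha n\le\alpha n/3$.
Apply Theorem~\ref{thm:utility} and Lemma~\ref{lem:mean}.
\end{proof}

To get error $\xi$, choose $\alpha$ with $15\alpha L=\xi$. Here and later we may
assume that $\xi$ is below a small constant, so that $\alpha L^2\le1/4$. For
sub-Gaussian data take $k=\log(1/\alpha)$, which gives
$L\asymp\sqrt{\log(1/\alpha)}$. For fixed $\kappa$ and $k\ge3$ we have
$\xi\asymp\alpha^{1-1/k}$. These are rows 1 and 2 of Theorem~\ref{thm:iid}.

\medskip\noindent{\bf Remark.}
If we only know that $\Sigma\preceq I$, use the models $(\mu,I)$ with any $\rho>0$,
and keep only the first inequality of Definition~\ref{def:mean}. The proof of
Lemma~\ref{lem:mean} gives $\|\theta-\mu\|\le3\rho$, so $V=3^d$.
Lemma~\ref{lem:clip} with $k=2$ then gives Euclidean error $O(\sqrt\alpha)$ from
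$O(D/\alpha+D'/(\alpha\eps))$ samples.

\section{Linear regression}\label{sec:lr}

\subsection{Step 1: Designing the models}

The data are pairs $(x,y)\in\R^d\times\R$. Let $\Theta=\R^d$ and $0<\rho\le1/8$. A
model is a triple $m=(\beta,\Sigma,\gamma)$ with $\Sigma\succ0$ and $\gamma>0$. Its
residual is $\eta=y-\ip x\beta$, and
$B_m=\{\theta:\|\Sigma^{1/2}(\theta-\beta)\|<\rho\gamma\}$.

\begin{definition}[Resilience for linear regression]
For $v\in\R^d$, a set $T$ fits $(m,v)$ if
\[
  |\E_T\ip vx\eta|\le\rho\gamma\sigma_v,\qquad
  |\E_T\ip vx^2-\sigma_v^2|\le\sigma_v^2/2,\qquad
  |\E_T\eta^2-\gamma^2|\le\gamma^2/2\;.
\]
A dataset is $(\alpha,\rho)$-resilient if every large $T$ fits $(m,v)$ for every
$v$.
\end{definition}

The $(\alpha,\rho_1,\rho_2,\rho_3,\rho_4)$-resilience of \cite{LKO} implies this,
with $\rho=\rho_1$, whenever $\rho_2,\rho_4\le1/2$.

\subsection{Step 2: Utility analysis under resilience}

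\begin{lemma}\label{lem:lr}
If $m=(\beta,\Sigma,\gamma)$ is plausible for $S$, then
$\|\Sigma^{1/2}(\theta-\beta)\|\le14\rho\gamma$ for all $\theta\in U_S$.
\end{lemma}

\begin{proof}
Let $\theta\in B_{m'}$ with $m'=(\beta',\Sigma',\gamma')$ plausible, and let
$\eta'$ be the residual of $m'$. By (F2) and the second inequality,
$\Sigma\preceq3\Sigma'$. Now apply (F2) to $v=\beta-\beta'$, for which
$\ip vx=\eta'-\eta$, and put $s=(\E_T\ip vx^2)^{1/2}$. Then
$\sigma_v,\sigma_v'\le\sqrt2\,s$, and
\[
  s^2=\E_T\ip vx(\eta'-\eta)\le\rho(\gamma\sigma_v+\gamma'\sigma_v')
  \le\sqrt2\,\rho(\gamma+\gamma')\,s\;.
\]
Thus $\sqrt2\,s\le2\rho(\gamma+\gamma')$. The triangle inequality in $L^2(T)$ gives
\[
  \gamma'\le\sqrt2\,(\E_T\eta'^2)^{1/2}\le\sqrt2\,(\E_T\eta^2)^{1/2}+\sqrt2\,s
  \le\sqrt3\,\gamma+(\gamma+\gamma')/4\;,
\]
so $\gamma'\le3\gamma$. Hence
$\|\Sigma^{1/2}(\beta'-\beta)\|=\sigma_v\le8\rho\gamma$ and
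$\|\Sigma^{1/2}(\theta-\beta')\|\le\sqrt3\,\rho\gamma'\le6\rho\gamma$.
\end{proof}

So \eqref{eq:vol} holds with $V=14^d$, which proves the second row of
Theorem~\ref{thm:main}.

\subsection{Step 3: Guarantees for i.i.d.\ samples}

\begin{coro}\label{cor:lr}
Let $y=\ip x\beta+\eta$, where $x$ and $\eta$ are independent and centered, with
covariance $\Sigma\succ0$ and variance $\gamma^2>0$. Suppose they are
$(\kappa_1,k)$- and $(\kappa_2,k)$-hypercontractive. Under \eqref{eq:iid} with
$\kappa=\kappa_1\kappa_2$ and $V=14^d$, the mechanism with $\rho=3\alpha L$
achieves $\|\Sigma^{1/2}(\hat\beta-\beta)\|/\gamma\le42\alpha L$ with probability
at least $1-\zeta$.
\end{coro}

\begin{proof}
Apply Lemma~\ref{lem:clip} to $\Sigma^{-1/2}x\eta/\gamma$, to $\Sigma^{-1/2}x$, and
to $\eta/\gamma$. By independence, the first vector is centered and isotropic, and
its $k$-th moments are at most $\kappa^k$. The three applications give the three
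inequalities of the definition. Setting aside the corrupted indices and the three
clipped sets shows that $r_S(m)\le(\frac14+\frac3{50})\alpha n\le\alpha n/3$. Apply
Theorem~\ref{thm:utility} and Lemma~\ref{lem:lr}.
\end{proof}

For sub-Gaussian data take $k=\log(1/\alpha)$, which gives $L\asymp\log(1/\alpha)$.
For fixed $\kappa_1,\kappa_2,k$ we have $\xi\asymp\alpha^{1-1/k}$. These are rows 3
and 4 of Theorem~\ref{thm:iid}.

\medskip\noindent{\bf Remark.}
Suppose $k\ge4$, and weaken independence to $\E[x\eta]=0$. By Cauchy--Schwarz,
$\Sigma^{-1/2}x\eta/(\gamma\kappa_1\kappa_2)$ has moments of order $k/2$ at most
one. Clip it at $20\alpha^{-2/k}$, and clip the other two variables at
$1/(2\sqrt\alpha)$, which is allowed for small $\alpha$. The same proof gives error
$\xi\asymp\alpha^{1-2/k}$ from $O(D/\xi^2+D'/(\eps\xi^{k/(k-2)}))$ samples. This
covers the dependent noise setting of \cite{LKO}, with a smaller first term.

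\section{Covariance estimation}\label{sec:cov}

As in \cite{LKO}, we estimate $\Sigma=\E xx^\top$ as the mean of $xx^\top$. This
vector lives in the space of symmetric matrices with the Frobenius inner product,
which has dimension $d(d+1)/2$. Its covariance operator is denoted by $\Psi$ and is
assumed invertible. Resilience means Definition~\ref{def:mean} for the points
$x_ix_i^\top$ and the model $(\Sigma,\Psi)$. The third row of
Theorem~\ref{thm:main} is then a special case of the first.

For $x\sim\mathcal N(0,\Sigma)$ we have $\Psi A=2\Sigma A\Sigma$, and so
\[
  \|\Psi^{-1/2}(\hat\Sigma-\Sigma)\|_F
  =\|\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}-I\|_F/\sqrt2\;.
\]
In particular, an estimate with error at most $1/2$ is positive definite. A
quadratic polynomial $Q$ in Gaussian variables satisfies
$\|Q\|_{L^k}\le(k-1)\|Q\|_{L^2}$ for $k\ge2$ \cite[Theorem 5.10]{Jan}. Hence
$xx^\top$ is $(k,k)$-hypercontractive. Corollary~\ref{cor:mean} with
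$k=\log(1/\alpha)$ has $L\asymp\log(1/\alpha)$ and gives row 5 of
Theorem~\ref{thm:iid}.

\section{Principal component analysis}\label{sec:pca}

\subsection{Step 1: Designing the models}

Let $\Theta$ be the unit sphere in $\R^d$ and $0<\rho<1$. A model is a pair
$m=(\Sigma,u)$, where $\Sigma\succeq0$ is nonzero and $u$ is a unit top eigenvector
of $\Sigma$. Let $B_m=\{\theta\in\Theta:\|\theta-u\|<\sqrt\rho\}$.

\begin{definition}[Resilience for PCA]
For $v\in\R^d$, a set $T$ fits $(m,v)$ if
$|\E_T\ip vx^2-\sigma_v^2|\le\rho\,\sigma_v^2$. A dataset is
$(\alpha,\rho)$-resilient if every large $T$ fits $(m,v)$ for every $v$.
\end{definition}

This is the second of the two conditions in \cite{LKO}, with $\rho=\rho_2$.

\subsection{Step 2: Utility analysis under resilience}

\begin{lemma}\label{lem:pca}
If $m=(\Sigma,u)$ is plausible for $S$, then
$\theta^\top\Sigma\theta\ge(1-5\rho)\|\Sigma\|$ for all $\theta\in U_S$.
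\end{lemma}

\begin{proof}
Let $\theta\in B_{m'}$ with $m'=(\Sigma',u')$ plausible. By (F2),
$\Sigma\succeq\frac{1-\rho}{1+\rho}\Sigma'\succeq(1-\rho)^2\Sigma'$, and the same
holds with $\Sigma$ and $\Sigma'$ exchanged. Also
$\ip\theta{u'}^2\ge(1-\rho/2)^2\ge1-\rho$. Hence
\[
  \theta^\top\Sigma\theta\ge(1-\rho)^2\,\theta^\top\Sigma'\theta
  \ge(1-\rho)^3\|\Sigma'\|\ge(1-\rho)^5\|\Sigma\|\ge(1-5\rho)\|\Sigma\|\;.\qedhere
\]
\end{proof}

A maximal $\sqrt\rho$-separated subset of the sphere has at most
$(1+2/\sqrt\rho)^d\le(9/\rho)^{d/2}$ points, by the usual volume comparison. So
that many rotated copies of $B_m$ cover the sphere, and \eqref{eq:vol} holds with
$V=(9/\rho)^{d/2}$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Step 3: Guarantees for i.i.d.\ samples}

\begin{coro}\label{cor:pca}
For a centered $(\kappa,k)$-hypercontractive distribution with $\Sigma\ne0$, under
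\eqref{eq:iid} with $\rho=2\alpha L^2$ and $V=(9/\rho)^{d/2}$, the mechanism
achieves $1-\hat u^\top\Sigma\hat u/\|\Sigma\|\le10\alpha L^2$ with probability at
least $1-\zeta$.
\end{coro}

\begin{proof}
The uncorrupted samples lie in the range of $\Sigma$ almost surely. Apply
Lemma~\ref{lem:clip} to $\Sigma^{-1/2}x$ within that range. As in
Corollary~\ref{cor:mean}, the second moment bound gives $r_S(m)\le\alpha n/3$. Apply
Theorem~\ref{thm:utility} and Lemma~\ref{lem:pca}.
\end{proof}

For sub-Gaussian data, $k=\log(1/\alpha)$ gives $\xi\asymp\alpha\log(1/\alpha)$ and
$(\alpha L)^2\asymp\xi^2/\ell$. For fixed $\kappa$ and $k\ge3$ we have
$\xi\asymp\alpha^{1-2/k}$ and $(\alpha L)^2\asymp\xi^{(2k-2)/(k-2)}$. These are rows
6 and 7, and the proof of Theorem~\ref{thm:iid} is complete.

\medskip\noindent{\bf Remark.}
The detailed sub-Gaussian corollaries for the mean and for PCA in \cite{LKO}
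display a first term smaller than ours by a factor $\ell$, which their Theorems 1
and 6 hide in the $\tilde O$ notation. For the mean, our term $D/\xi^2$ is already
optimal without privacy. For PCA, their term results from inserting the resilience
bound they quote from \cite{JLT} into Theorem~\ref{thm:main}, in place of
Lemma~\ref{lem:clip}.

\section{Conclusion}

The guarantees of \cite{LKO} rest on one geometric fact: models that are plausible
for the same dataset have comparable confidence regions. Once each region is
normalized to mass one, this fact bounds the mass that a change of one point can
create. A failure symbol of fixed weight absorbs that mass, and no test is needed.
We do not know whether the envelope can be sampled efficiently for convex
relaxations of the score, such as those of \cite{HKMN,ABMT}.

\appendix
\section{Proof of the clipping lemma}\label{sec:app}

We use two classical facts. Let $h:\R\to[-L,L]$ be $1$-Lipschitz with $h(0)=0$, and
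put
\[
  G=\sup_{\|u\|=1}\big|\E_{[n]}h(\ip uX)-\E h(\ip uX)\big|\;.
\]
First, symmetrization and contraction \cite[Lemma 6.3 and Theorem 4.12]{LT} give
$\E G\le4\,\E\|\frac1n\sum_is_iX_i\|$, where the $s_i$ are independent uniform
signs. Since $\E\|X\|^2\le p$, this is at most $4\sqrt{p/n}$. Second, Bousquet's
inequality \cite{Bou} concerns a supremum $G$ of absolute empirical averages of
centered functions that are bounded by $b$ and have variance at most one. It implies
that $G\le2\E G+\sqrt{2t/n}+4bt/(3n)$ with probability at least $1-e^{-t}$. It
applies here with $b=2L$, because $\E h(\ip uX)^2\le1$ and, by continuity, we may
restrict $u$ to a countable dense set.

\begin{proof}[Proof of Lemma~\ref{lem:clip}]
Apply these facts with $t=\log(3/\zeta)$ to the three functions
\[
  h_1(z)=\max\{-L,\min\{z,L\}\},\qquad h_2=\frac{h_1^2}{2L},\qquad
  h_3(z)=\min\big\{\max\{|z|-L/2,\,0\},\,L/2\big\}\;.
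\]
By the assumption on $n$, with probability at least $1-\zeta$ all three suprema are
at most $\alpha L/200$. Assume this, fix a unit $u$, and let $z=\ip uX$. The moment
assumption and the choice of $L$ give
\[
  \E\big[z^2\ind\{|z|>L/2\}\big]\le\frac{L^2}4\Big(\frac{2\kappa}L\Big)^k
  \le\frac{\alpha L^2}{400}\;.
\]
Consequently,
\[
  \prob(|z|>L/2)\le\frac\alpha{100},\qquad
  |\E h_1(z)-\E z|\le\frac{\alpha L}{200},\qquad
  |\E h_1(z)^2-\E z^2|\le\frac{\alpha L^2}{400}\;.
\]
Since $\ind\{|z|>L\}\le(2/L)h_3(z)\le\ind\{|z|>L/2\}$, we get
$|R_u|/n\le\alpha/100+(2/L)(\alpha L/200)=\alpha/50$.

Let $T$ be large and disjoint from $R_u$, so that $z=h_1(z)$ on $T$. If a function
takes values in an interval of length $J$, its averages over $T$ and over $[n]$
differ by at most $\alpha J$. Pass from $\E_T$ to $\E_{[n]}$, then to $\E$, and then
remove the clipping. This gives
\begin{align*}
  |\E_Tz-\E z|&\le2\alpha L+\frac{\alpha L}{200}+\frac{\alpha L}{200}\le3\alpha L\;,\\
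  |\E_Tz^2-\E z^2|&\le\alpha L^2+2L\cdot\frac{\alpha L}{200}+\frac{\alpha L^2}{400}
  \le2\alpha L^2\;.\qedhere
\end{align*}
\end{proof}

\end{document}
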